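# Minimax inventory control when only the current forecast is known

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inventory manager often has a forecast of future demand but no model of how that forecast will be revised. The dual-balancing policy of Levi, Pál, Roundy and Shmoys needs only the current forecast. Under arbitrarily correlated demand, it costs at most twice as much as an optimal policy that knows the revision process. We determine the best guarantee attainable with this information.

Like Xin and Goldberg, we let nature choose an arbitrary martingale. We solve the resulting minimax problem in closed form. With $T$ ordering periods and any lead time, the optimal guarantee is exactly $\big(1-(1-1/T)^T\big)^{-1}$, which increases to $e/(e-1)\approx1.582$. An explicit deterministic policy attains it. In the worst case, the product is declared obsolete at a date that the manager cannot infer from her forecast.

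We also show that a chain of $m$ coupled balancing policies comes within $O(1/m)$ of $e/(e-1)$. The same construction lowers the guarantee with fixed ordering costs from $3$ to $2.542$, and improves the known guarantee for perishable goods.

## 1. Introduction and literature review

### 1.1. Introduction

When demand is correlated over time, an optimal order depends on what is known now and on what will be learned later. Dynamic programming therefore requires a model of forecast revisions, such as the martingale model of forecast evolution [8]. Such models are hard to estimate, and the resulting dynamic programs have very large state spaces.

Levi, Pál, Roundy and Shmoys [13] avoided both difficulties. In each period, their dual-balancing policy equates the expected backlogging cost with the expected lifetime holding cost of the units being ordered. It uses only the current conditional law of demand. Its expected cost is at most twice the optimum, and this analysis is tight.

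Their method has since given a guarantee of $2$ with capacities [14] and, for a class of demand processes, with lost sales [12]. It gives $3$ with fixed ordering costs [15], and a constant between $2$ and $3$ for perishable goods [4, 22]. The look-ahead policy of Truong [19] also has guarantee $2$. The constants $2$ and $3$ are still the ones used in recent work [9], and we know of no published policy of this kind that improves them for general demand.

Xin and Goldberg [21] studied a different problem, in which demand may be any bounded martingale and the manager minimizes her worst-case cost. They solved it by backward induction. Nature's move is controlled by a line lying above the cost-to-go, because a linear function has the same mean under every martingale step. Their extremal martingale lets the product become obsolete.

Demand need not be a martingale, but a forecast always is. This suggests the following question.

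**Question 1.** What is the smallest $\rho$ such that a policy using only forecasts always costs at most $\rho$ times the optimum? In particular, is the factor $2$ unavoidable?

### 1.2. Additional literature review

Better guarantees are known under more structure or with more information. For independent demand there is an approximation scheme [7]. Asymptotic constants below $2$ are known for certain continuous-review systems [18, 20]. Given a simulator of the whole information process, nested sampling gives additive approximations for stopping and packing problems [3, 5]. Such a simulator is precisely what the policies in Question 1 lack.

Our proofs use several existing ideas.

- Marginal cost accounting and the first part of Lemma 5 come from [13]. The randomized treatment of fixed costs comes from [15].
- Splitting an inventory problem into single units goes back to [1, 17].
- The constant $(1-(1-1/T)^T)^{-1}$ and the inequalities of Lemma 3 are familiar from ski rental [11]. The constant also arises in multi-stage allocation [6]. Our single-unit update is of the primal-dual type of [2].
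- Exponentially weighted families of threshold rules appear in [10].

The closest earlier result is due to Ma and Tzamos [16]. They obtain the ratio $e/(e-1)$ for a rent-or-buy problem whose purchase price is a supermartingale. Our single-unit problem has this form, so the limiting upper bound in Theorem 2 can also be reached by combining their result with the unit decomposition. We have not seen that connection made.

### 1.3. Our contributions

We make three contributions. First, we answer Question 1 for the model of [13], for every horizon and lead time, with an explicit policy and a matching lower bound. Second, we show that $e/(e-1)$ remains optimal for time-invariant costs, whatever the ratio of backlogging to holding cost. Third, we introduce *ladder policies*, which use only the one-dimensional balancing computation of [13]. They do not rely on the unit decomposition, and so they also apply with fixed costs and with perishable goods. In those two models we improve the known constants but do not determine the optimal ones.

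### 1.4. Outline of paper

Section 2 gives the model and results. Section 3 analyzes the minimax policy, Section 4 constructs the worst-case martingales, and Section 5 analyzes ladder policies. Section 6 concludes. Several auxiliary proofs are in the Technical Appendix, Section 7.

## 2. Main results

### 2.1. Inventory model

Orders are placed in periods $1,\dots,T$ and arrive after a lead time $L\ge0$. Unmet demand is backlogged.

An *instance* consists of non-negative integrable demands $D_1,\dots,D_{T+L}$ and a filtration $(\mathcal F_t)$. Here $\mathcal F_t$ is the information at the start of period $t$, and it includes $D_1,\dots,D_{t-1}$. We write $\mathbb E_t$ for conditional expectation given $\mathcal F_t$.

Let $Y_0\in\mathbb R$ be the initial inventory position, and let $Y_t$ be $Y_0$ plus all orders placed through period $t$. A policy is a non-decreasing adapted process $Y$. With $S_t=D_1+\dots+D_{t+L}$, its cost is
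$$
C(Y)=\sum_{t=1}^T\Big[h_t(Y_t-S_t)_++b_t(S_t-Y_t)_++K\,I(Y_t>Y_{t-1})\Big].
$$
The constants $h_t,b_t,K$ are non-negative, and $h_T>0$. We omit the costs of the first $L$ periods, which no order can affect. As in [13], linear ordering costs without a speculative motive can be absorbed into $h_t$ and $b_t$. Let $\mathrm{Opt}=\inf_Y\mathbb E[C(Y)]$, where the infimum is over all policies.

Define
$$
g_t(y)=\sum_{s=t}^Th_s(y-S_s)_+,\qquad M_t(Y)=g_t(Y_t)-g_t(Y_{t-1}).
$$
Thus $M_t(Y)$ is the total holding cost of the units ordered in period $t$. Telescoping gives $\mathbb E[C(Y)]=\mathbb E[g_1(Y_0)]+J(Y)$, where
$$
J(Y)=\mathbb E\sum_{t=1}^T\Big[M_t(Y)+b_t(S_t-Y_t)_++K\,I(Y_t>Y_{t-1})\Big].
$$
The term $\mathbb E[g_1(Y_0)]$ is non-negative and common to all policies. It therefore suffices to prove our upper bounds for $J$.

### 2.2. Martingale-forecast model

The *forecast* $\Phi_t$ is the regular conditional law of the entire demand vector given $\mathcal F_t$. The sequence $(\Phi_t)$ is a measure-valued martingale.

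Fix the parameters $\mathsf p=(T,L,K,Y_0,h,b)$. A policy is *forecast-based* if $Y_t$ is a fixed measurable function of $\Phi_1,\dots,\Phi_t$ and possibly an independent random seed. It has *guarantee* $\rho$ if $\mathbb E[C(Y)]\le\rho\,\mathrm{Opt}$ in every instance. Let $\mathrm{Ratio}(\mathsf p)$ be the infimum of the guarantees of all forecast-based policies.

In this game, nature selects the martingale. The manager sees its values as they occur, while the benchmark also knows its law. The known results are as follows.

**Theorem 1 ([13, 15]).** $\mathrm{Ratio}(\mathsf p)\le2$ if $K=0$, and $\mathrm{Ratio}(\mathsf p)\le3$ in general.

### 2.3. Main results

Let
$$
\rho_T=\frac1{1-(1-1/T)^T}.
$$
For each level $u>Y_0$, define
$$
X_t(u)=\sum_{s=t}^Th_s\,\mathbb P(S_s<u\mid\mathcal F_t),\qquad a_t(u)=b_t\,\mathbb P(S_t\ge u\mid\mathcal F_t).
$$
These are the expected cost of ordering unit $u$ now and the expected cost of going without it for one period. Both are computed from $\Phi_t$. Suppressing $u$, set $z_0=0$ and
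$$
z_t=\begin{cases}1&\text{if }X_t\le a_t,\\[4pt]
\min\Big(1,\ \dfrac{X_tz_{t-1}+(\rho_T-1)a_t}{X_t-a_t}\Big)&\text{if }X_t>a_t.\end{cases}\tag{1}
$$
Our policy is
$$
\hat Y_t=Y_0+\int_{Y_0}^\infty z_t(u)\,du.\tag{2}
$$

**Theorem 2.** Let $K=0$. The deterministic forecast-based policy $\hat Y$ has guarantee $\rho_T$. Moreover, for every $T\ge1$ and $L\ge0$,
$$
\sup_{Y_0,h,b}\mathrm{Ratio}(\mathsf p)=\rho_T.
$$
Hence the best guarantee valid for all horizons is $e/(e-1)$.

The limiting constant does not depend on costs that vary over time.

**Theorem 3.** Let $K=0$, $Y_0=0$, $h_t\equiv h$ and $b_t\equiv b$.

(i) For each $L\ge0$, the supremum of $\mathrm{Ratio}(\mathsf p)$ over $T,h,b$ is $e/(e-1)$.

(ii) For each $h,b>0$, the supremum of $\mathrm{Ratio}(\mathsf p)$ over $T,L$ is $e/(e-1)$.

**Interpretation 1.** Each of our lower bounds uses instances that share a single law of demand. They differ only in the date on which the manager learns whether the product is obsolete. Thus $e/(e-1)$ is the price of not knowing when information will arrive. Unlimited computation would not reduce it.

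Policy (2) keeps one number for each level $u$. We next give a policy that keeps only $m$ numbers and allows $K>0$. Let
$$
G_t(y)=\mathbb E_t[g_t(y)],\qquad B_t(y)=\mathbb E_t[b_t(S_t-y)_+].
$$
Both functions are continuous. The function $B_t$ is non-increasing, and $G_t$ is non-decreasing and tends to infinity.

**The ladder with $m$ rungs.** Maintain $m$ virtual policies $Y^1,\dots,Y^m$, called rungs, all starting at $Y_0$. In period $t$, set $R^0_t=0$ and treat $j=1,\dots,m$ in order. Write $x=Y^j_{t-1}$ and $H(y)=G_t(y)-G_t(x)$, and let
$$
\hat y=\min\{y\ge x:\ B_t(y)\le R^{j-1}_t+H(y)/m\}.
$$

- **(a)** If $\hat y=x$, rung $j$ does not order. Set $\Delta^j_t=0$.
- **(b)** If $\hat y>x$ and $H(\hat y)\ge K$, rung $j$ orders up to $\hat y$. Set $\Delta^j_t=H(\hat y)$.
- **(c)** Otherwise, let $\tilde y$ be the least $y\ge x$ with $H(y)=K$, and let $p$ solve
$$(1-p)B_t(x)+pB_t(\tilde y)=R^{j-1}_t+pK/m.$$
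Rung $j$ orders up to $\tilde y$ with probability $p$, and otherwise does not order. Set $\Delta^j_t=pK$.

In every case, put $R^j_t=R^{j-1}_t+\Delta^j_t/m$.

In case (c), the left side exceeds the right at $p=0$ because $\hat y>x$. At $p=1$ it is smaller, since $B_t(\tilde y)\le B_t(\hat y)<R_t^{j-1}+K/m$. Hence $p\in(0,1)$. Case (c) cannot occur if $K=0$.

In words, each rung balances only the backlogging cost that the lower rungs have not already accounted for. For $\kappa\ge1$, let
$$
\lambda=1+\frac1{\kappa m},\qquad \omega_j=\frac{\lambda^{j-1}}{\kappa m(\lambda^m-1)},\qquad \Psi_m(\kappa)=\frac1{1-\lambda^{-m}}.
$$
The weights $\omega_j$ sum to one. The *ladder policy* draws $j$ once with probability $\omega_j$, and then follows $Y^j$.

**Theorem 4.** Take $\kappa=1$ if $K=0$, and $\kappa=2$ if $K>0$. The ladder policy has guarantee $\Psi_m(\kappa)$. If $K=0$, so does the deterministic policy $\sum_j\omega_jY^j$. In particular, for all parameters,
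$$
\mathrm{Ratio}(\mathsf p)\le\frac1{1-e^{-1/2}}<2.542 .
$$

**Observation 1.** One rung recovers Theorem 1, and two rungs already improve it.

| $m$ | 1 | 2 | 5 | 10 | $\infty$ |
|---|---|---|---|---|---|
| $K=0$ | 2 | 1.8 | 1.672 | 1.628 | 1.582 |
| $K>0$ | 3 | 2.778 | 2.638 | 2.591 | 2.542 |

Entries are rounded up.

**Observation 2.** If demands and $Y_0$ are integers, the same guarantees hold with integer orders. Replace $Y_t$ by $\lfloor Y_t+\xi\rfloor$, using a single independent $\xi$ that is uniform on $[0,1)$. Holding and backlogging costs are affine between integers, so their expectations are unchanged. No new ordering period is created.

Finally, consider perishable goods. Take $L=K=0$ and no initial stock. A unit ordered in period $t$ can be sold in periods $t,\dots,t+\ell-1$, and the oldest units are sold first. Demand is observed, and unmet demand is lost at unit cost $b_t$. Each unit on hand after demand costs $h>0$. A unit that expires costs a further $\theta\ge0$.

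**Theorem 5.** In this model, a ladder policy has guarantee $\Psi_m(c)$, where $c=1+\frac{(\ell-1)h}{\ell h+\theta}$.

As $m\to\infty$, this tends to $(1-e^{-1/c})^{-1}\le c+\frac1{e-1}$. For every $\ell\ge3$, that is below the guarantee $2+\frac{(\ell-2)h}{\ell h+\theta}$ of [4] for general demand.

## 3. Proof of the upper bound in Theorem 2

For $T=1$, policy (2) is the optimal newsvendor order. We therefore assume $T\ge2$ and write $\rho=\rho_T>1$.

Fix $u$. For an adapted sequence $0=\zeta_0\le\zeta_1\le\dots\le\zeta_T\le1$, define the single-unit cost
$$
J_u(\zeta)=\mathbb E\sum_{t=1}^T\big[X_t(\zeta_t-\zeta_{t-1})+a_t(1-\zeta_t)\big].
$$
The sequence $z$ in (1) is of this kind. The only fact we use about nature's choice is that
$$
\mathbb E_t[X_{t+1}]=X_t-h_t\,\mathbb P(S_t<u\mid\mathcal F_t)\le X_t.\tag{3}
$$

**Lemma 1.** $J_u(z)\le\rho\,J_u(\zeta)$ for every such $\zeta$.

*Proof.* Let
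$$
\delta_t=\frac{z_t-z_{t-1}}{\rho-1+z_t}\in[0,1).
$$
We first claim that
$$
X_t\delta_t\le a_t,\quad\text{with equality if }z_t<1.\tag{4}
$$
This is clear if $X_t\le a_t$. Otherwise, (1) gives
$$
(X_t-a_t)(\rho-1+z_t)\le X_t(\rho-1+z_{t-1}),
$$
with equality if $z_t<1$. Rearranging gives (4).

By (4), $a_t(1-z_t)=X_t\delta_t(1-z_t)$. Hence
$$
X_t(z_t-z_{t-1})+a_t(1-z_t)=\rho X_t\delta_t.\tag{5}
$$

Next, the product of the numbers $1-\delta_t$ telescopes:
$$
\prod_{t=1}^T(1-\delta_t)=\frac{\rho-1}{\rho-1+z_T}\ge1-\frac1\rho=\Big(1-\frac1T\Big)^T.
$$
The arithmetic-geometric mean inequality then gives $\sum_t\delta_t\le1$ on every path. So $\gamma_t=1-\sum_{s\le t}\delta_s$ lies in $[0,1]$ and is $\mathcal F_t$-measurable.

We now show that, whichever martingale nature selects, the remaining charge lies below a line:
$$
\mathbb E_t\sum_{s=t}^TX_s\delta_s\le\gamma_{t-1}X_t.\tag{6}
$$
For $t=T$, this says $\delta_T\le\gamma_{T-1}$, which we have just proved. If (6) holds at $t+1$, then by (3) its left side at $t$ is at most
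$$
X_t\delta_t+\gamma_t\mathbb E_t[X_{t+1}]\le(\delta_t+\gamma_t)X_t=\gamma_{t-1}X_t.
$$

Finally, (4) gives
$$
\sum_tX_t\delta_t\le\sum_ta_t(1-\zeta_t)+\sum_t(\zeta_t-\zeta_{t-1})\sum_{s\ge t}X_s\delta_s .
$$
Take expectations and apply (6). This yields $\mathbb E\sum_tX_t\delta_t\le J_u(\zeta)$, and (5) completes the proof. ∎

The next lemma reassembles the units. Its proof is in the Technical Appendix.

**Lemma 2.** The process $\hat Y$ is finite almost surely, and $J(\hat Y)\le\int_{Y_0}^\infty J_u(z(u))\,du$. For any policy $Y^*$, the sequences $\zeta_t(u)=I(Y_t^*\ge u)$ satisfy $J(Y^*)=\int_{Y_0}^\infty J_u(\zeta(u))\,du$.

Integrating Lemma 1 over $u$ gives $J(\hat Y)\le\rho_TJ(Y^*)$ for every policy $Y^*$. This is the upper bound in Theorem 2. ∎

## 4. Worst-case martingales and proofs of Theorems 2 and 3

Throughout this section $K=0$, $Y_0=0$ and $n\ge2$. For a sequence $(w_t)$, write $W_N=\sum_{t\le N}w_t$. We use the following elementary fact, proved in the Technical Appendix.

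**Lemma 3.** Suppose that $\rho>0$ and
$$
1-w_N+\frac{W_N}n\le\frac{\rho N}n\quad(1\le N<n),\qquad 1+\frac{W_{n-1}}n\le\rho .
$$
Then $\rho\ge\rho_n$.

**Lemma 4.** Let $n\le T$ and $0<\epsilon<1/(2n)$. Suppose that $\sum_th_t=1$ and $b_t\equiv1/(n\epsilon)$. Then, for every $L$,
$$
\mathrm{Ratio}(\mathsf p)\ge\nu\rho_n,\qquad\text{where }\nu=(1-2n\epsilon)\sum_{t\ge n}h_t.
$$

*Proof.* Let $\tau$ take each value $1,\dots,n-1$ with probability $\epsilon$, the value $n$ with probability $n\epsilon$, and the value $\infty$ otherwise. One unit is demanded in period $\tau+L$ if $\tau<\infty$, and there is no other demand. Thus $S_t=I(\tau\le t)$.

For $N=1,\dots,n$, instance $N$ has
$$
\mathcal F_t=\sigma(\min(\tau,t))\ \text{ for }t\le N,\qquad \mathcal F_t=\sigma(\tau)\ \text{ for }t>N.
$$
So at the start of period $N+1$, the forecast of total demand equals either $0$ or $1$, and it stays there.

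We claim that $\mathrm{Opt}\le N/n$ in instance $N$. For $N<n$, order one unit in period $\tau+1$ if $\tau\le N$, and in period $\tau$ if $N<\tau<\infty$. This costs $\mathbb P(\tau\le N)/(n\epsilon)=N/n$. For $N=n$, ordering one unit in period $1$ costs at most $\sum_th_t=1$.

Now take a forecast-based policy with guarantee $\rho$. On the event $\{\tau\ge t\}$, the forecasts $\Phi_1,\dots,\Phi_t$ are the same in all instances with $N\ge t$. Let $y_t$ be the policy's position after these forecasts, which is a function of its seed alone. Put $w_t=\mathbb E(1-y_t)_+$.

Consider instance $N$. On $\{\tau=t\}$ with $t\le N$, the policy pays $b_t(1-y_t)_+$ in period $t$. On $\{\tau=\infty\}$, it pays at least $y_N\sum_{t\ge n}h_t$. Since $\mathbb E[y_N]\ge1-w_N$ and $\nu\le1$, its expected cost is at least
$$
\nu\Big(1-w_N+\frac{W_N}n\Big)\ \text{ if }N<n,\qquad
\nu\Big(1-w_n+\frac{W_{n-1}}n+w_n\Big)\ \text{ if }N=n .
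$$
Each of these is at most $\rho N/n$. Lemma 3 gives $\rho/\nu\ge\rho_n$. ∎

*Completion of the proof of Theorem 2.* The lower bound is trivial for $T=1$. For $T\ge2$, apply Lemma 4 with $n=T$ and $h_t=I(t=T)$, and let $\epsilon\downarrow0$. ∎

*Proof of Theorem 3.* Both upper bounds follow from Theorem 2. For (i), apply Lemma 4 with $h_t\equiv1/T$. Let $\epsilon\downarrow0$, then $T\to\infty$, then $n\to\infty$.

For (ii), fix $n$ and take $L\ge2n$ and $T>\max(2n,nb/h)$. Let $\epsilon=nb/(hT)$. With probability $1-\epsilon$, one unit is demanded in period $L+1$. There is no other demand.

For $N\le2n-1$, let instance $N$ reveal nothing through period $N$ and everything afterwards. This is admissible because no demand occurs before period $L+1$. Waiting for the disclosure costs at most $Nb$. Ordering at once costs $\epsilon hT=nb$. So $\mathrm{Opt}\le b\min(N,n)$.

Given a forecast-based policy with guarantee $\rho$, let $y_t$ be its position when nothing has been revealed. Put $w_t=\mathbb E(1-y_t)_+$ and $\nu=1-\max(\epsilon,2n/T)$. Its expected cost in instance $N$ is at least
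$$
\epsilon h(T-N+1)(1-w_N)+(1-\epsilon)bW_N\ \ge\ nb\,\nu\Big(1-w_N+\frac{W_N}n\Big).
$$
Since $w$ is non-increasing, $W_{2n-1}\ge W_{n-1}+nw_{2n-1}$. The instances $N=1,\dots,n-1$ and $N=2n-1$ therefore give the hypotheses of Lemma 3 for $\rho/\nu$. Hence $\rho\ge\nu\rho_n$. Let $T\to\infty$, and then $n\to\infty$. ∎

## 5. Proofs of Theorems 4 and 5

We begin with two pathwise comparisons, proved in the Technical Appendix.

**Lemma 5.** Let $Y$ and $Y^*$ be non-decreasing sequences starting at $Y_0$. Then
$$
\sum_tI(Y_t\le Y_t^*)M_t(Y)\le\sum_tM_t(Y^*),
$$
$$
\sum_tI(Y_{t-1}<Y_t^*<Y_t)\le\sum_tI(Y_t^*>Y_{t-1}^*).
$$

Let $\mathcal G_t$ be generated by $\mathcal F_t$ and the random numbers used by the rungs before period $t$. In period $t$, the case that applies to each rung and the quantities $\Delta_t^j,R_t^j$ are $\mathcal G_t$-measurable. The random numbers are independent of the instance, so conditioning on them does not change the forecast.

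Put $r_j=\mathbb E\sum_tR^j_t$. The main step is that the top of the ladder is a lower bound on the optimum.

**Lemma 6.** $r_m\le J(Y^*)$ for every policy $Y^*$.

*Proof.* Fix $t$. Say that rung $j$ is *ahead* if it is in case (b) with $\hat y\ge Y_t^*$, or in case (c) with $x\ge Y_t^*$.

In case (b), continuity gives $R^j_t=B_t(\hat y)$. In case (c), $R_t^j=(1-p)B_t(x)+pB_t(\tilde y)\le B_t(x)$. Since $B_t$ is non-increasing, every rung that is ahead satisfies $R_t^j\le B_t(Y_t^*)$. The same bound holds for $R^0_t=0$. Applying it to the highest rung that is ahead, or to $j=0$ if there is none, gives
$$
R^m_t\le B_t(Y_t^*)+\frac1m\sum_{j=1}^m\Delta^j_t\,I(j\text{ is not ahead}).\tag{7}
$$

We claim that
$$
\Delta_t^j\,I(j\text{ is not ahead})\le
\mathbb E\Big[I(Y^j_t\le Y_t^*)M_t(Y^j)+K\,I(Y^j_{t-1}<Y_t^*<Y_t^j)\,\Big|\,\mathcal G_t\Big].\tag{8}
$$
There are three situations in which the left side can be positive.

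- In case (b) with $\hat y<Y_t^*$, the first term on the right contributes $H(\hat y)=\Delta^j_t$.
- In case (c) with $\tilde y\le Y_t^*$, the first term contributes $pH(\tilde y)=pK=\Delta_t^j$.
- In case (c) with $x<Y_t^*<\tilde y$, the second term contributes $pK=\Delta_t^j$.

This proves (8).

Sum (8) over $t$ and take expectations. By Lemma 5, for each $j$ the result is at most
$$
\mathbb E\sum_t\big[M_t(Y^*)+K\,I(Y_t^*>Y_{t-1}^*)\big].
$$
Substituting into (7) gives $r_m\le J(Y^*)$. ∎

*Proof of Theorem 4.* The policy that never orders has finite cost, so every $r_j$ is finite by Lemma 6.

Condition on $\mathcal G_t$. In all three cases, the expected backlogging cost of rung $j$ in period $t$ is at most $R^j_t$. Its expected marginal holding cost plus fixed cost is $0$ in case (a), $H(\hat y)+K$ in case (b), and $2pK$ in case (c). Each of these is at most $\kappa\Delta^j_t$. Therefore
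$$
J(Y^j)\le r_j+\kappa m(r_j-r_{j-1})=\kappa m(\lambda r_j-r_{j-1}).
$$
The weighted sum telescopes, and $r_0=0$:
$$
\sum_{j=1}^m\omega_jJ(Y^j)\le\frac{\sum_{j=1}^m(\lambda^jr_j-\lambda^{j-1}r_{j-1})}{\lambda^m-1}=\Psi_m(\kappa)\,r_m .
$$
Lemma 6 now gives the guarantee. If $K=0$, then $C$ is convex in $Y$, so $J(\sum_j\omega_jY^j)\le\sum_j\omega_jJ(Y^j)$. Letting $m\to\infty$ gives the last statement. ∎

For perishable goods, let $y_t$ be the stock after ordering in period $t$. Let $M_t$ be the holding and expiry cost incurred through period $T$ by the units ordered in period $t$. The total cost is $\sum_t[M_t+b_t(D_t-y_t)_+]$. The following lemma replaces Lemma 5 and is also proved in the Technical Appendix.

**Lemma 7.** For any two policies and any demand path, $\sum_tI(y_t\le y_t^*)M_t\le c\sum_tM_t^*$.

*Proof of Theorem 5.* Each rung tracks its own virtual stock, by age, using the observed demands. Because old units are sold first, $M_t$ does not depend on later orders. Its conditional mean can thus be computed from the forecast and the rung's state. This mean is continuous and non-decreasing in the order size, vanishes at zero, and tends to infinity.

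Run the ladder with $K=0$, with $x$ the rung's stock before ordering, and with $B_t(y)=\mathbb E_t[b_t(D_t-y)_+]$. Let $H(y)$ be $1/c$ times the conditional mean of $M_t$ when the rung orders up to $y$.

Then (7) holds with $y_t^*$ in place of $Y_t^*$. Inequality (8) holds with right side $c^{-1}\mathbb E[I(y_t^j\le y_t^*)M_t^j\mid\mathcal G_t]$. By Lemma 7, $r_m$ is at most the optimal cost.

Rung $j$ has expected cost at most $r_j+cm(r_j-r_{j-1})$. The telescoping sum above, with $\kappa=c$, completes the proof. ∎

## 6. Conclusion

We treated the forecast as a martingale chosen by nature and solved the resulting minimax problem for the backlogging model. The optimal guarantee is $\rho_T$ for $T$ periods and $e/(e-1)$ overall. Ladder policies approach the latter constant with a small change to dual balancing, and they also apply with fixed costs and with perishable goods.

Several questions remain. With fixed costs, we know only that the optimal constant lies between $e/(e-1)$ and $(1-e^{-1/2})^{-1}$. Our results do not cover ordering capacities, or lost sales with a positive lead time. Inequality (7) compares shortage costs period by period, whereas the known analyses of those models compare them only in total. It would be interesting to know whether the factor $2$ is optimal there.

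## 7. Technical Appendix

### 7.1. Proof of Lemma 2

Almost surely, $a_t$ is integrable on $(Y_0,\infty)$, and $X_t(u)\ge h_T/2$ for all large $u$. For such $u$, (4) gives $z_t-z_{t-1}\le\rho\delta_t\le2\rho a_t/h_T$. Hence $\hat Y$ is finite.

Let $f_t(y)=h_t(y-S_t)_++b_t(S_t-y)_+$. Its left derivative
$$
f_t'(u)=h_tI(S_t<u)-b_tI(S_t\ge u)
$$
is non-decreasing. For every $u>Y_0$, the two factors in
$$
\big(f_t'(u)-f_t'(\hat Y_t)\big)\big(z_t(u)-I(u\le\hat Y_t)\big)
$$
have the same sign, and the second factor integrates to zero. Thus $f_t(\hat Y_t)-f_t(Y_0)\le\int_{Y_0}^\infty f_t'(u)z_t(u)\,du$. Equivalently,
$$
f_t(\hat Y_t)-h_t(Y_0-S_t)_+\le\int_{Y_0}^\infty\Big[h_tI(S_t<u)z_t(u)+b_tI(S_t\ge u)\big(1-z_t(u)\big)\Big]du .
$$
For $Y^*$ and $\zeta$, the same relation holds with equality. Now sum over $t$ and use
$$
\sum_sh_sI(S_s<u)z_s=\sum_t(z_t-z_{t-1})\sum_{s\ge t}h_sI(S_s<u),
$$
together with the same identity for $\zeta$. Tonelli's theorem and conditioning on $\mathcal F_t$ give both claims. ∎

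### 7.2. Proof of Lemma 3

Let $U_N=\rho N-W_N+n(\rho-1)$. For $1\le N<n$, the first hypothesis gives
$$
U_N/n\ge\rho-w_N=U_N-U_{N-1}.
$$
So $(1-1/n)U_N\le U_{N-1}$. The second hypothesis gives $U_{n-1}\ge(n-1)\rho$. Hence
$$
(1-1/n)^{n-1}(n-1)\rho\le U_0=n(\rho-1),
$$
which is equivalent to $\rho\ge\rho_n$. ∎

### 7.3. Proof of Lemma 5

Fix $s$, and let $t'$ be the last $t\le s$ with $Y_t\le Y_t^*$, taking $t'=0$ if there is none. The coefficient of $h_s$ on the left of the first inequality is at most
$$
\sum_{t\le t'}\big[(Y_t-S_s)_+-(Y_{t-1}-S_s)_+\big]=(Y_{t'}-S_s)_+-(Y_0-S_s)_+ .
$$
Since $Y_{t'}\le Y^*_{t'}\le Y_s^*$, this is at most $(Y^*_s-S_s)_+-(Y_0-S_s)_+$. That is the coefficient of $h_s$ on the right.

For the second inequality, the open intervals $(Y_{t-1},Y_t)$ are disjoint and lie above $Y_0$. In the periods counted on the left, $Y^*$ therefore takes distinct values above $Y_0$. Each such value requires a separate order. ∎

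### 7.4. Proof of Lemma 7

Let $o_s$ be the quantity that expires at the end of period $s$, and let $O=\sum_so_s$. A subscript $[t,s]$ denotes a sum over periods $t,\dots,s$. Let $\mathcal B=\{t:y_t\le y_t^*\}$.

For $t\le s\le t+\ell-1$, let $n_{t,s}$ be the quantity ordered in or before period $t$ that is still on hand after the demand of period $s$. These units are sold first, and no other units expire by period $t+\ell-1$. Induction on $s$ gives
$$
n_{t,s}=\big(y_t-D_{[t,s]}-o_{[t,s-1]}\big)_+,\qquad o_{t+\ell-1}=n_{t,t+\ell-1}.\tag{9}
$$

*Expiry.* By (9), $o_{[t,t+\ell-1]}\ge y_t-D_{[t,t+\ell-1]}$, with equality if $o_{t+\ell-1}>0$. Call $t\in\mathcal B$ *wasteful* if $t+\ell-1\le T$ and $o_{t+\ell-1}>0$. Every wasteful $t$ satisfies
$$
o_{[t,t+\ell-1]}\le o^*_{[t,t+\ell-1]}.
$$
The left side includes all expiries from orders placed in periods $t-\ell+1,\dots,t$.

Select the last wasteful period $t$, then the last wasteful period that is at most $t-\ell$, and so on. The selected windows $[t,t+\ell-1]$ are disjoint, and they contain every expiry from an order placed in $\mathcal B$. So at most $O^*$ of the units ordered in $\mathcal B$ expire.

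*Holding.* Fix $s$. If $\mathcal B\cap[s-\ell+1,s]$ is empty, no unit ordered in $\mathcal B$ is on hand in period $s$. Otherwise let $t$ be its last element. By (9), the quantity ordered in $\mathcal B$ and on hand after demand is at most
$$
n_{t,s}\le n^*_{t,s}+o^*_{[t,s-1]}\le(y_s^*-D_s)_++o^*_{[s-\ell+1,s-1]}.
$$

Sum this over $s$, multiply by $h$, and add the expiry bound multiplied by $\theta$. We obtain
$$
\sum_{t\in\mathcal B}M_t\le\sum_tM_t^*+(\ell-1)hO^*.
$$
Every expired unit costs $\ell h+\theta$, so $(\ell h+\theta)O^*\le\sum_tM_t^*$. This gives the constant $c$. ∎
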